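\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb, enumerate, amsthm}
\usepackage{hyperref}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Every torsion-free group acts freely on a cell-like continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to Smith's fixed-point theorem: every torsion-free group acts freely on a cell-like compact space of dimension at most two, and every group without $p$-torsion acts freely on a mod-$p$ acyclic compact space of dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{arz09}, Arzhantseva, Bridson, Januszkiewicz, Leary, Minasyan and \'Swi\k{a}tkowski built infinite groups that fix a point whenever they act by homeomorphisms on a finite-dimensional Hausdorff space that is mod-$p$ acyclic for some prime $p$. Their groups are generated by torsion. Fournier-Facio and Sun \cite[Cor.~C]{FFS} found torsion-free groups that fix a point in every finite-dimensional contractible CW-complex, and Petrosyan \cite[Thm.~1.1]{Pet} extended this to all finite-dimensional CW-complexes with finite Betti numbers. It is natural to ask whether the original, topological, theorem also has a torsion-free version. We show that it does not: it fails for every non-trivial torsion-free group, and it fails through a free action.

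By a {\it compactum} we mean a non-empty compact Hausdorff space. It is {\it cell-like} if every map from it to a polyhedron is null-homotopic. Cohomology is \v Cech cohomology and dimension is covering dimension. A cell-like compactum is {\it acyclic}, that is, it has the integral cohomology of a point.

\begin{thm}\label{main}
For a group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is torsion-free.
\item $G$ acts freely on a cell-like compactum of dimension at most $2$.
\item $G$ acts freely on an acyclic compactum.
\end{enumerate}
If $G$ is countable, the compactum in (ii) can be taken to be metrisable.
\end{thm}

Here an action is free if no non-trivial element has a fixed point. The theorem applies in particular to the Tarski monsters of \cite{FFS, Pet}, so their fixed-point properties depend in an essential way on the action being cellular on a CW-complex. It also contrasts with the classical theory, in which a free action on a contractible $2$-complex forces the cohomological dimension to be at most $2$.

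The implication (iii)$\Rightarrow$(i) is Smith's theorem \cite{Smith}. The content of Theorem \ref{main} is that elements of finite order are the only obstruction. For $G=\Z$, fixed-point-free homeomorphisms of acyclic continua go back to Borsuk \cite{Borsuk}, and Bellamy \cite{Bellamy} showed that even tree-like continua can lack the fixed-point property. A topological fixed-point problem for groups acting on convex compact sets has recently been studied in \cite{MTT}.

Our spaces are necessarily wild. By the Lefschetz theorem, every homeomorphism of a compact acyclic absolute neighbourhood retract has a fixed point. We do not claim that our spaces are contractible, and we leave open whether a non-trivial torsion-free group can fix a point in every finite-dimensional contractible space.

For a single prime we obtain a converse to Smith's theorem in dimension one. This is optimal, because a connected compactum of dimension zero is a point.

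\begin{thm}\label{modp}
Let $p$ be a prime. A group $G$ acts freely on a mod-$p$ acyclic compactum if and only if it has no element of order $p$. In that case the compactum can be taken to have dimension at most $1$, and to be metrisable if $G$ is countable.
\end{thm}

The space in Theorem \ref{modp} is the realisation of a pro-$p$ tree in the sense of \cite{Ribes}, although $G$ need not have any non-trivial finite quotient. It follows that the construction in \cite{arz09} had to use torsion of every prime order.

\begin{cor}\label{cor}
Suppose that $G$ has the fixed-point property of \cite[Thm.~1.1]{arz09}, that is, it fixes a point in every action on a finite-dimensional Hausdorff space that is mod-$p$ acyclic for some prime $p$. Then every non-trivial quotient of $G$ contains elements of every prime order.
\end{cor}

The proofs adapt the method of Cartan--Serre and Whitehead \cite{CS, Whi52} for killing homotopy groups by principal fibrations. We work with $2$-complexes whose cells are parametrised by profinite spaces. If the second cohomology of such a complex is a free $\Z G$-module, it can be killed equivariantly by a torus bundle. We keep only a $2$-dimensional part of the bundle, which creates new second cohomology. The main point is that the new module is again free: it splits into pieces indexed by non-empty finite subsets of a free $G$-set, and a torsion-free group permutes such subsets freely. The step can therefore be repeated, and the inverse limit is cell-like.

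\section{Background}

\subsection{Profinite complexes}\label{sec:complexes}
Throughout, $k$ is $\Z$ or $\F_p$. Tensor products are taken over $k$ and carry the diagonal action. A {\it profinite space} is a totally disconnected compact Hausdorff space $Y$, and $C(Y)$ denotes the module of locally constant functions $Y\to k$. By a theorem of N\"obeling \cite{Nob}, $C(Y)$ is a free $k$-module. Hence so is each of its submodules.

Let $d\in\{1,2\}$. A {\it profinite $d$-complex} $X$ consists of non-empty profinite spaces $X_0,\dots,X_d$ with continuous face and degeneracy maps $d_j,s_j$ satisfying the simplicial identities. An edge $\epsilon\in X_1$ has origin $o(\epsilon)=d_1\epsilon$ and terminus $t(\epsilon)=d_0\epsilon$. If all the $X_j$ are finite, then $X$ is a finite simplicial set of dimension at most $d$, with its usual realisation.

Every profinite $d$-complex is an inverse limit of finite ones, and any morphism from an inverse limit to a finite complex factors through a term of the system; compare \cite{Quick}. Thus, for $X=\varprojlim X^\alpha$ with the $X^\alpha$ finite, the formula
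$$|X|=\varprojlim |X^\alpha|$$
defines a functor that commutes with inverse limits. The space $|X|$ is a compactum of dimension at most $d$, being an inverse limit of such. It is metrisable if the $X_j$ are, in which case we call $X$ metrisable.

Let $N^j(X)\subseteq C(X_j)$ consist of the functions that vanish on degenerate simplices, and let $\delta$ be the usual coboundary. By continuity of \v Cech cohomology, the complex $N^*(X)$ computes $H^*(|X|;k)$, which we denote by $H^*(X)$. We call a profinite $2$-complex {\it simply connected} if it is an inverse limit of simply connected finite $2$-complexes. Then $H^0(X)=k$ and $H^1(X)=0$.

We will use two standard facts. First, a map from an inverse limit of compacta to a polyhedron factors, up to homotopy, through a term of the system \cite[Chap.~I, \S5]{MS}. Second, a homeomorphism of prime order $p$ of a mod-$p$ acyclic compactum has a fixed point. This form of Smith's theorem needs no hypothesis on the dimension; see \cite[Chap.~III, \S7]{Bredon}.

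\subsection{Free and projective modules}
If $U$ is a $kG$-module that is free over $k$ and $F$ is a free $kG$-module, then $U\otimes F$ is free \cite[Chap.~III, \S5]{Brown}. Consequently $U\otimes F$ is projective when $F$ is projective. Our hypotheses on torsion enter only through the next lemma.

\begin{lem}\label{subsets}
Let $J$ be a $G$-set with finite stabilisers, and let $M=\bigoplus_A M_A$ be a $kG$-module, where $A$ runs over the non-empty finite subsets of $J$. Suppose that each $M_A$ is a free $k$-module and that $gM_A=M_{gA}$ for all $g\in G$.
\begin{enumerate}[(i)]
\item If $G$ is torsion-free, then $M$ is free.
\item If $k=\F_p$ and $G$ has no element of order $p$, then $M$ is projective.
\end{enumerate}
\end{lem}

\begin{proof}
The stabiliser $G_A$ of $A$ is finite, since it acts on the non-empty finite set $A$ with finite stabilisers. The module $M$ is a direct sum of modules induced from the $kG_A$-modules $M_A$. In case (i) each $G_A$ is trivial. In case (ii) its order is prime to $p$, and Maschke's theorem applies.
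\end{proof}

\section{Proof of Main Results}

We may assume that $G$ is non-trivial. We begin with a free action in dimension zero, obtained by co-induction from the Sturmian system of an irrational rotation.

\begin{lem}\label{cantor}
Suppose that either $k=\Z$ and $G$ is torsion-free, or $k=\F_p$ and $G$ has no element of order $p$. Then $G$ acts freely on a non-empty profinite space $Z$ such that $C(Z)/k$ is a free $kG$-module in the first case and a projective one in the second. If $G$ is countable, then $Z$ is metrisable.
\end{lem}

\begin{proof}
For each $g\ne1$ we first choose a profinite $\langle g\rangle$-space $Y_g$ on which $g$ has no fixed point.

Suppose that $g$ has infinite order. Fix an irrational $\alpha\in(0,1)$. Let $Y_g$ be the Stone space of the Boolean algebra generated by the half-open arcs $[m\alpha,n\alpha)\subset\R/\Z$, with $m,n\in\Z$, and let $g$ act as rotation by $\alpha$. The circle is covered by finitely many such arcs, each disjoint from its image, so $g$ has no fixed point. The elements of $C(Y_g)$ are step functions. Recording their jumps identifies $C(Y_g)/k$ with the finitely supported functions $\Z\to k$ of sum zero. Therefore, if $\chi$ is the indicator function of $[0,\alpha)$, then $1$ and the translates $g^n\chi$, $n\in\Z$, form a basis of $C(Y_g)$.

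Suppose that $g$ has finite order, so that $k=\F_p$ and the order is prime to $p$. Let $Y_g=\langle g\rangle$. Then $C(Y_g)=k\oplus U_g$, where $U_g$ consists of the functions of sum zero.

Now put
$$Z_g=\{z:G\to Y_g \mid z(gh)=g\,z(h)\text{ for all }h\in G\},\qquad Z=\prod_{g\neq1}Z_g,$$
with $\gamma\in G$ acting by $(\gamma z)(h)=z(h\gamma)$. For $z\in Z_g$ we have $(gz)(1)=g\,z(1)\ne z(1)$. Hence $G$ acts freely on $Z$.

Let $J_g=G$ if $g$ has infinite order and $J_g=\langle g\rangle\backslash G$ otherwise, and let $J=\bigsqcup_{g\neq 1}J_g$. Letting $\gamma$ act by right multiplication by $\gamma^{-1}$ makes $J$ a $G$-set with finite stabilisers. To $j\in J_g$ we attach a free $k$-submodule $V_j\subseteq C(Z_g)\subseteq C(Z)$. If $g$ has infinite order and $j=h$, then $V_j$ is spanned by $z\mapsto\chi(z(h))$. If $g$ has finite order and $j=\langle g\rangle h$, then $V_j$ consists of the functions $z\mapsto u(z(h))$ with $u\in U_g$. In both cases $\gamma V_j=V_{\gamma j}$.

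The space $Z$ is a product with one factor $Y_g$ for each pair $(g,\langle g\rangle h)$. Hence
$$C(Z)=\bigoplus_A\ \bigotimes_{j\in A}V_j,$$
where $A$ runs over the finite subsets of $J$ that contain at most one index belonging to each factor. The empty set contributes the constants, and Lemma \ref{subsets} applies to the rest.
\end{proof}

The next proposition is the inductive step for Theorem \ref{main}. In it, $k=\Z$.

\begin{prop}\label{step2}
Let a torsion-free group $G$ act on a simply connected profinite $2$-complex $X$ such that $H^2(X)$ is a free $\Z G$-module. Then there are a profinite $2$-complex $X'$ with a $G$-action and an equivariant morphism $X'\to X$ such that
\begin{enumerate}[(i)]
\item the induced map $H^2(X)\to H^2(X')$ is zero,
\item $X'$ is simply connected,
\item $H^2(X')$ is a free $\Z G$-module.
\end{enumerate}
If $X$ is metrisable, then so is $X'$.
\end{prop}

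\begin{proof}
Write $M=H^2(X)$ and $N^j=N^j(X)$. Since $M$ is free, there are a free $G$-set $I$ and cochains $e_i\in N^2$, $i\in I$, such that $e_{gi}=ge_i$ and the classes $[e_i]$ form a $\Z$-basis of $M$. If $X$ is metrisable, then $N^2$ is countable, and so is $I$. Choose integers $n_i\geq1$, constant on $G$-orbits, with $|e_i|\le n_i$.

\medskip
\noindent{\it The fibre.} For $A\subseteq I$, let
$$S_A=\prod_{i\in A}\{-n_i,\dots,n_i\}\subseteq\Z^A.$$
Let $P_A$ be the profinite $2$-complex with one vertex, with edge space $S_A$, and with one triangle for each pair $(a,b)$ such that $a,b,a+b\in S_A$. The faces $d_0,d_1,d_2$ of this triangle are $b$, $a+b$, $a$, and the degenerate edge is $0$. Put $S=S_I$ and $P=P_I$. The group $G$ acts on $P$ by permuting coordinates. Let $u_i\in N^1(P)$ be the $i$-th coordinate function.

If $A$ is finite, then $\pi_1(P_A)=\Z^A$. Indeed, the relations $[a][b]=[a+b]$ express every edge in terms of the unit vectors, and two distinct unit vectors commute because their sum lies in $S_A$. Consequently the $1$-cocycles of $P_A$ have basis $\{u_i\mid i\in A\}$, and $H^2(P_A)$ is torsion-free.

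We claim that there are decompositions into free $\Z G$-modules
\begin{equation}\label{split}
N^1(P)=L\oplus B,\qquad N^2(P)=\delta B\oplus D,
\end{equation}
where $L=\ker\delta$ has $\Z$-basis $\{u_i\mid i\in I\}$. For this we use the cross-effect decomposition of Eilenberg and Mac Lane \cite{EM}. Setting the $i$-th coordinate equal to $0$ defines an idempotent endomorphism $q_i$ of the complex $N^*(P)$. The $q_i$ commute, and each cochain is fixed by all but finitely many of them. Therefore $N^*(P)=\bigoplus_A W^*_A$, where $A$ runs over the finite subsets of $I$ and
$$W^j_A=\{\varphi\in N^j(P)\mid q_i\varphi=0\text{ for }i\in A,\ q_i\varphi=\varphi\text{ for }i\notin A\}.$$
We have $gW^*_A=W^*_{gA}$ and $W^1_\emptyset=W^2_\emptyset=0$. Since $W_A^*$ is a direct summand of $N^*(P_A)$, the map $\delta:W^1_A\to W^2_A$ is a map of finitely generated free abelian groups with torsion-free cokernel. So its kernel and its image are direct summands. The group $G$ permutes the non-empty finite subsets of $I$ freely. We may thus choose complements for one $A$ in each orbit and translate them. Their sums are $B$ and $D$, and all the modules in \eqref{split} are free by Lemma \ref{subsets}.

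\medskip
\noindent{\it The complex $X'$.} The map $e=(e_i):X_2\to S$ is continuous and equivariant, and it vanishes on degenerate triangles. Let
$$X'_0=X_0,\qquad X'_1=X_1\times S,$$
where $(\epsilon,a)$ has the same endpoints as $\epsilon$ and the degenerate edge at $x$ is $(s_0x,0)$. The triangles of $X'$ will be certain tuples $(\sigma;a_0,a_1,a_2)\in X_2\times S^3$ satisfying
\begin{equation}\label{twist}
a_0-a_1+a_2=e(\sigma),
\end{equation}
the $j$-th face of such a tuple being $(d_j\sigma,a_j)$. We take the degenerate triangles $s_0(\epsilon,a)=(s_0\epsilon;a,a,0)$ and $s_1(\epsilon,a)=(s_1\epsilon;0,a,a)$, together with four families:
\begin{align*}
\mathsf h(\sigma)&=(\sigma;\,0,-e(\sigma),0), && \sigma\in X_2;\\
\mathsf l(\epsilon,a)&=(s_0\epsilon;\,0,a,a), && \epsilon\in X_1,\ a\in S;\\
\mathsf r(\epsilon,a)&=(s_1\epsilon;\,a,a,0), && \epsilon\in X_1,\ a\in S;\\
\mathsf v(x,a,b)&=(s_0s_0x;\,b,a+b,a), && x\in X_0,\ a,b,a+b\in S.
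\end{align*}
Thus $X'$ has a copy of $P$ over each vertex, a square $\mathsf l\cup\mathsf r$ for each edge of $X$ and each edge of $P$, and one twisted lift of each triangle. The union $X'_2$ of all these triangles is closed and $G$-invariant. Hence $X'$ is a profinite $2$-complex with a $G$-action, and it is metrisable if $X$ is. Forgetting the $S$-coordinates gives an equivariant morphism $X'\to X$. By \eqref{twist}, the pullback of $e_i$ is the coboundary of $(\epsilon,a)\mapsto u_i(a)$. This proves (i).

\medskip
\noindent{\it Proof of (ii).} Write $X=\varprojlim Y^\alpha$ with the $Y^\alpha$ finite and simply connected. For each $i$, choose $\alpha_i$ and an element of $N^2(Y^{\alpha_i})$, bounded by $n_i$, that pulls back to $e_i$. We denote it and all its pullbacks by $e_i$ as well. Let $A\subseteq I$ be finite and let $Y=Y^\alpha$, where $\alpha\geq\alpha_i$ for all $i\in A$. The construction above, applied to $Y$ and $e=(e_i)_{i\in A}$, gives a finite complex $Y'$. Since $X'$ is the inverse limit of these complexes, it suffices to show that $\pi_1(Y')=1$.

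The triangles $\mathsf l$ express an edge $(\epsilon,a)$ as the loop $a$ at $o(\epsilon)$ followed by $(\epsilon,0)$. Together with the triangles $\mathsf r$, they allow such loops to slide along edges. The triangles $\mathsf v$ impose the relations of $\pi_1(P_A)=\Z^A$. So $\pi_1(Y')$ is a quotient of $\pi_1(Y^{(1)})\times\Z^A$, where $Y^{(1)}$ is the $1$-skeleton. The triangles $\mathsf h$ put the boundary of each triangle of $Y$ into the image of the central subgroup $\Z^A$. These boundaries normally generate $\pi_1(Y^{(1)})$, so $\pi_1(Y')$ is a quotient of $\Z^A$.

Summing the relations $\mathsf h(\sigma)$ over a $2$-cycle $z$ of $Y$ shows that the vector $(\langle e_i,z\rangle)_{i\in A}$ is trivial in this quotient. The map $\Z^A\to H^2(Y)$ given by the $e_i$ has a left inverse, namely $H^2(Y)\to M\to\Z^A$. As $H^2(Y)$ is dual to the free abelian group $H_2(Y)$, these vectors exhaust $\Z^A$. Hence $\pi_1(Y')=1$.

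\medskip
\noindent{\it Proof of (iii).} The triangle $\mathsf h(\sigma)$ is degenerate exactly when $\sigma$ is. The triangles $\mathsf l(\epsilon,a)$ and $\mathsf r(\epsilon,a)$ are degenerate exactly when $\epsilon$ is degenerate or $a=0$. The triangle $\mathsf v(x,a,b)$ is degenerate exactly when $a=0$ or $b=0$. The four families are closed, they are parametrised injectively, and distinct families meet only in degenerate triangles. Restriction to $\mathsf h,\mathsf l,\mathsf r,\mathsf v$ therefore gives an isomorphism of $\Z G$-modules
$$N^2(X')\cong N^2\oplus\big(N^1\otimes N^1(P)\big)\oplus\big(N^1\otimes N^1(P)\big)\oplus\big(N^0\otimes N^2(P)\big).$$
Each $\varphi\in N^1(X')$ can be written uniquely as
$$\varphi(\epsilon,a)=\varphi_1(\epsilon)+\varphi_2(o(\epsilon),a)+\varphi_3(\epsilon,a),$$
with $\varphi_1\in N^1$, $\varphi_2\in N^0\otimes N^1(P)$ and $\varphi_3\in N^1\otimes N^1(P)$. The four components of $\delta\varphi$ are
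\begin{align*}
\mathsf h:&\quad \sigma\mapsto\delta\varphi_1(\sigma)-\varphi_2(o(d_1\sigma),-e(\sigma))-\varphi_3(d_1\sigma,-e(\sigma)),\\
\mathsf l:&\quad -\varphi_3,\\
\mathsf r:&\quad (\delta\otimes1)\varphi_2-\varphi_3,\\
\mathsf v:&\quad (1\otimes\delta)\varphi_2.
\end{align*}
To compute the cokernel, we cancel $\varphi_3$ against the $\mathsf l$-component and then divide by the image of $\varphi_1$. This shows that $H^2(X')$ is the cokernel of
$$(\theta,\ \delta\otimes1,\ 1\otimes\delta):\ N^0\otimes N^1(P)\longrightarrow M\oplus\big(N^1\otimes N^1(P)\big)\oplus\big(N^0\otimes N^2(P)\big),$$
where $\theta$ is a $\Z G$-homomorphism with $\theta(1\otimes u_i)=[e_i]$.

By \eqref{split}, the map $1\otimes\delta$ vanishes on $N^0\otimes L$ and sends $N^0\otimes B$ isomorphically onto $N^0\otimes\delta B$. Cancelling these two summands leaves
$$N^0\otimes L\longrightarrow M\oplus(N^1\otimes L)\oplus(N^1\otimes B)\oplus(N^0\otimes D),$$
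with components $\theta$, $\delta\otimes1$, $0$ and $0$. The submodule $1\otimes L$ is mapped isomorphically onto the summand $M$. We conclude that
$$H^2(X')\cong\big((N^1/\delta N^0)\otimes L\big)\oplus(N^1\otimes B)\oplus(N^0\otimes D).$$
Since $H^1(X)=0$, the group $N^1/\delta N^0$ embeds in $N^2$. So it is free abelian, as are $N^1$ and $N^0$. The modules $L$, $B$ and $D$ are free over $\Z G$. Hence so is $H^2(X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (iii). An acyclic compactum is mod-$p$ acyclic for every $p$, so (iii) implies (i) by Smith's theorem.

Suppose that $G$ is torsion-free, and let $Z$ be given by Lemma \ref{cantor} with $k=\Z$. Let $X^0$ be the join $Z*Z*Z$, regarded as a profinite $2$-complex by ordering the three factors. It is an inverse limit of joins of three non-empty finite sets, so it is simply connected. By the K\"unneth formula for joins,
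$$H^2(X^0)\cong (C(Z)/\Z)^{\otimes3},$$
which is a free $\Z G$-module. An element of $G$ that fixes a point of $|X^0|$ fixes every coordinate of positive weight. Hence $G$ acts freely on $|X^0|$.

Repeated application of Proposition \ref{step2} gives an equivariant tower
$$X^0\longleftarrow X^1\longleftarrow X^2\longleftarrow\cdots$$
of simply connected profinite $2$-complexes in which every morphism induces zero on $H^2$. Let $X$ be its limit. Then $|X|$ is a compactum of dimension at most $2$, metrisable if $G$ is countable. It maps equivariantly to $|X^0|$, so the action on it is free.

Let $f$ be a map from $|X|$ to a polyhedron. Up to homotopy, $f$ factors through some $|X^n|$, and then through the realisation of a morphism $X^n\to K$, where $K$ is a simply connected finite $2$-complex. The finitely generated group $H^2(K)$ maps to zero in $H^2(X^{n+1})$. So $X^{n+1}\to K$ factors through a morphism $K'\to K$ of finite $2$-complexes that induces zero on $H^2$. Now $|K|$ is homotopy equivalent to a wedge of $2$-spheres. By the Hopf--Whitney theorem \cite[Chap.~V, \S6]{Whi78}, maps from a $2$-complex to $|K|$ are determined up to homotopy by their effect on $H^2$. Thus $|K'|\to|K|$ is null-homotopic, and so is $f$. Hence $|X|$ is cell-like.
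\end{proof}

For Theorem \ref{modp} we replace the fibre $P$ by a profinite $\F_p$-vector space. From now on, $k=\F_p$.

\begin{prop}\label{step1}
Let a group $G$ with no element of order $p$ act on a profinite $1$-complex $X$ such that $H^0(X)=k$ and $H^1(X)$ is a projective $kG$-module. Then there are a profinite $1$-complex $X'$ with a $G$-action having the same two properties, and an equivariant morphism $X'\to X$ that induces zero on $H^1$. If $X$ is metrisable, then so is $X'$.
\end{prop}

\begin{proof}
Write $M=H^1(X)$ and $N^j=N^j(X)$. Since $M$ is projective, the quotient map $N^1\to M$ has an equivariant section $s$. Let $\Pi=\Hom_k(M,k)$, a profinite abelian group with a $G$-action. Define $c:X_1\to\Pi$ by $c(\epsilon)(m)=s(m)(\epsilon)$. This map is continuous and equivariant, and it vanishes on degenerate edges. Let $X'_j=X_j\times\Pi$, with
$$o(\epsilon,a)=(o(\epsilon),a),\qquad t(\epsilon,a)=(t(\epsilon),a+c(\epsilon)),\qquad s_0(x,a)=(s_0x,a).$$
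If $X$ is metrisable, then $M$ is countable and $X'$ is metrisable. The projection $X'\to X$ induces zero on $H^1$, because the pullback of $s(m)$ is the coboundary of $(x,a)\mapsto a(m)$.

To compute $H^*(X')$, put $R=C(\Pi)$, so that $N^j(X')=N^j\otimes R$. Let $R_n\subseteq R$ consist of the polynomials of degree at most $n$ in the elements of $M$, and let $R_{-1}=0$. Then $R=\bigcup_n R_n$, and $Q_n=R_n/R_{n-1}$ is the degree $n$ part of $\operatorname{Sym}(M)/(m^p\mid m\in M)$. Consider the formal derivative
$$\partial:Q_{n+1}\to M\otimes Q_n,\qquad m_0\cdots m_n\mapsto\sum_{i}m_i\otimes\prod_{j\ne i}m_j.$$
It is injective for $n\geq 0$, since a non-constant polynomial in which all exponents are less than $p$ has a non-zero partial derivative. Its cokernel $\Phi_n(M)$ is a functor of the vector space $M$.

We claim that $\Phi_n(M)$ is a projective $kG$-module. It is a retract of $\Phi_n(F)$ for a free module $F$, and $F$ has a $k$-basis $J$ that is a free $G$-set. Grade monomials, and tensors of monomials, by the set of elements of $J$ that occur in them. The map $\partial$ preserves this grading, and only non-empty finite sets occur. The claim follows from Lemma \ref{subsets}.

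For $f\in N^0$ and $\varphi\in R_n$, we have
$$\delta(f\otimes\varphi)(\epsilon,a)=\delta f(\epsilon)\,\varphi(a)+f(t(\epsilon))\big(\varphi(a+c(\epsilon))-\varphi(a)\big).$$
The difference in the last bracket lies in $N^1\otimes R_{n-1}$. For $n\geq1$, its class in $N^1\otimes Q_{n-1}$ is $(s\otimes1)\partial\varphi$. Hence the map $\delta:(N^0\otimes R)/k\to N^1\otimes R$ respects the exhaustive filtrations
$$E_n=(N^0\otimes R_n+1\otimes R_{n+1})/k,\qquad T_n=N^1\otimes R_n\qquad(n\geq-1),$$
which start with $E_{-1}=T_{-1}=0$. For $n\geq0$, it induces a map from the first to the second of the exact sequences
\begin{align*}
0\to(N^0/k)\otimes Q_n&\to E_n/E_{n-1}\to Q_{n+1}\to0,\\
0\to\delta N^0\otimes Q_n&\to T_n/T_{n-1}\to M\otimes Q_n\to0.
\end{align*}
On the left-hand terms this map is $\delta\otimes1$, an isomorphism since $H^0(X)=k$. On the right-hand terms it is $\partial$. So $E_n/E_{n-1}\to T_n/T_{n-1}$ is injective with cokernel $\Phi_n(M)$.

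It follows that $H^0(X')=k$ and that $H^1(X')$ has an exhaustive increasing filtration with quotients $\Phi_0(M),\Phi_1(M),\dots$. As these are projective, $H^1(X')$ is isomorphic to their direct sum and is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modp}]
Necessity is Smith's theorem. Suppose that $G$ has no element of order $p$, and let $Z$ be given by Lemma \ref{cantor} with $k=\F_p$. The group $G$ acts freely on the realisation of $X^0=Z*Z$. We have $H^0(X^0)=k$, and $H^1(X^0)\cong(C(Z)/k)^{\otimes2}$ is projective.

Proposition \ref{step1} gives an equivariant tower $X^0\leftarrow X^1\leftarrow\cdots$ with $H^0(X^n)=k$, in which every morphism induces zero on $H^1$. Let $X$ be its limit. By continuity, $|X|$ is mod-$p$ acyclic. It has dimension at most $1$ and is metrisable if $G$ is countable. The action is free because $|X|$ maps equivariantly to $|X^0|$.
\end{proof}

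\begin{proof}[Proof of Corollary \ref{cor}]
If a non-trivial quotient of $G$ had no element of order $p$, then by Theorem \ref{modp} it would act freely on a mod-$p$ acyclic compactum of dimension at most $1$. The resulting action of $G$ would have no global fixed point.
\end{proof}

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
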